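\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{On the Zariski openness of hyperbolicity\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative, in every characteristic $p>0$, the question whether hyperbolicity is a Zariski open condition. In each dimension $n\geqslant 2$ we write down a one-parameter family of smooth complete intersections over $\FF_p$ whose geometric generic fibre receives no nonconstant morphism from an abelian variety, although infinitely many fibres contain rational curves. In dimension two we find exactly which fibres contain a rational or an elliptic curve.

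We deduce that, for $M\geqslant 3$ and all large $\delta$, the hypersurfaces of degree $\delta$ in $\PP^M$ containing a rational or an elliptic curve do not form a constructible set. For $M\geqslant 5$ the same holds among smooth hypersurfaces.
\end{abstract}

\maketitle

\section{\bf Introduction}

In 1978, Brody~\cite{Brody} proved that a small deformation of a compact Kobayashi hyperbolic manifold is again hyperbolic. For algebraic families one expects more. The following question is recorded by Coskun~\cite{Coskun}, who states its second part for surfaces in $\PP^3$. Related questions are raised by Demailly in~\cite{Demailly}.

\begin{Question}{\bf [Zariski Openness]}\label{Q}
In an algebraic family of projective varieties, do the hyperbolic fibres form a Zariski open set? Do the hypersurfaces of a given large degree which contain a rational or an elliptic curve form a closed algebraic set, or only a countable union of such sets?
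\end{Question}

Over an arbitrary field we use Lang's algebraic notion: a projective variety is {\sl hyperbolic} if, over the algebraic closure, every morphism to it from an abelian variety is constant. Such a variety contains no rational or elliptic curve.

In characteristic zero, the conjectures of Lang and Vojta suggest a positive answer. What is known is openness for the {\em countable} Zariski topology, for several algebraic forms of hyperbolicity~\cite{Demailly, JV, BJK}. There are also sufficient conditions which are truly Zariski open. Thus general complex hypersurfaces of large degree are hyperbolic, by Brotbek~\cite{Brotbek}. In any characteristic, general complete intersections of large multidegree and of codimension at least their dimension have ample cotangent bundle, by Xie~\cite{Xie}, and so contain no rational or elliptic curve. These theorems say nothing about the varieties outside the open set.

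In positive characteristic, some neighbouring statements are known to fail. Nefness is not an open condition (see Langer~\cite{Langer}), and a non-uniruled surface of general type can carry infinitely many rational curves (Bogomolov and Tschinkel~\cite{BT}). In mixed characteristic, compact quaternionic Shimura surfaces acquire rational curves at inert primes~\cite{TX}. One may expect similar behaviour from moduli of shtukas, but all these modular varieties have infinite fundamental group, and we know of no earlier result for hypersurfaces or complete intersections.

\medskip

We settle Question~\ref{Q} in positive characteristic. We do not settle it over $\mathbb{C}$.

Let $|\OO_{\PP^M}(\delta)|$ be the scheme of hypersurfaces of degree $\delta$ in $\PP^M$ over $\overline{\FF}_p$. Denote by
\[
R_g\ \subset\ |\OO_{\PP^M}(\delta)|
\]
the set of points, closed or not, whose geometric fibre contains an irreducible curve of geometric genus $\leqslant g$.

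\begin{Theorem}\label{thm:hyp}
Let $p$ be a prime, $M\geqslant 3$ and $g\geqslant 0$. For every sufficiently large $\delta$, the set $R_g$ is not constructible. If $M\geqslant 5$, neither is its intersection with the locus of smooth hypersurfaces.
\end{Theorem}

This is a consequence of our main theorem, in which the families are explicit.

\begin{Theorem}[\bf Non-openness]\label{thm:main}
Let $p$ be a prime, $n\geqslant 2$ and $g\geqslant 1$. There exist a dense open subset $S\subset\mathbb{A}^1_{\FF_p}$ and a smooth family $\mathcal{X}\to S$ of $n$-dimensional complete intersections such that:
\begin{itemize}
\item[\bf (i)] the geometric generic fibre is hyperbolic and contains no curve of geometric genus $\leqslant g$;
\item[\bf (ii)] over infinitely many closed points, the geometric fibre contains infinitely many rational curves.
\end{itemize}
All geometric fibres are simply connected and have ample canonical bundle.
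\end{Theorem}

The fibre over $t$ is the variety $X_n(t)\subset\PP^{N-1}$ of points $[y_1:\cdots:y_N]$ such that
\[
y_i^d\,=\,Q(t^i)\qquad(i=1,\dots,N)
\]
for some polynomial $Q$ of degree $\leqslant n$. Varieties of this shape were described by Terasoma~\cite{Terasoma} as quotients of powers of a curve. With the nodes $t^i$ replaced by consecutive integers they govern B\"uchi's problem, and the curves of low genus on the resulting complex surfaces were determined by Vojta~\cite{Vojta} and Garcia-Fritz~\cite{GF}. The rational curves in {\bf (ii)} are the Frobenius solutions which are well known in B\"uchi's problem in characteristic $p$ (see~\cite{PV, PW}). Our task is to prove that no curve of low genus exists when $t$ is transcendental, whatever its degree and inseparability.

The proofs rest on four ingredients:
\begin{itemize}
\item[\bf (1)] a degree for curves which discounts Frobenius separately on each root of $Q$ (Section~\ref{sec:roots});
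\item[\bf (2)] a lower bound for the number of collisions between roots (Section~\ref{sec:simple});
\item[\bf (3)] an upper bound for this number, uniform in all powers of Frobenius (Section~\ref{sec:collisions});
\item[\bf (4)] nested Fermat equations, which enclose a given variety in a hypersurface without creating new curves of low genus (Section~\ref{sec:hyp}).
\end{itemize}

For surfaces, the exceptional parameters can be listed.

\begin{Theorem}[\bf The exact locus]\label{thm:surf}
Let $k$ be an algebraically closed field of characteristic $p\geqslant 0$, let $d\geqslant 3$ be invertible in $k$, let $N\geqslant 28$, and let $t\in k^\times$ have multiplicative order at least $N$. Then $X_2(t)$ contains a rational or an elliptic curve if and only if $p>0$ and
\[
t^{\,q}=t^{\pm1}\quad\text{for some power $q$ of $p$ with}\quad q\equiv-1 \pmod d .
\]
In that case it contains infinitely many rational curves.
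\end{Theorem}

Our method leaves the following case open.

\begin{Question}
For $M=3$ or $4$, and $\delta$ large, do the {\em smooth} hypersurfaces in $R_1$ form a constructible set?
\end{Question}

\section{\bf Preliminaries and an explicit form of Theorem~\ref{thm:main}}

\subsection{Conventions}\label{sub:conv}
Throughout, $k$ is an algebraically closed field of characteristic $p\geqslant 0$. The powers of $p$ include $1$, and when $p=0$ this is the only one. The genus of a curve is its geometric genus. We use three standard facts.
\begin{itemize}
\item[\bf (A)] A curve admits no nonconstant rational map, separable or not, to a curve of larger genus.
\item[\bf (B)] Whether a projective scheme contains a curve of genus $\leqslant g$ is unchanged by an extension of algebraically closed fields.
\item[\bf (C)] In a projective family, if a geometric fibre contains a curve of genus $\leqslant g$, so does each of its specializations.
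\end{itemize}
For {\bf (C)}, pass to a discrete valuation ring over which the curve has semistable reduction, and blow up a regular semistable model until the map extends. Every component of the special fibre has genus $\leqslant g$, and at least one has positive degree.

\subsection{The family}
Fix integers
\[
d>n\geqslant 2,\qquad N\geqslant 2n+2,
\]
with $d$ invertible in $k$. Let $t\in k^\times$ have order at least $N$, so that the nodes
\[
a_i:=t^i\qquad(i=1,\dots,N)
\]
are distinct. We identify $\PP^n$ with the projective space of polynomials $Q(T)$ of degree $\leqslant n$, and embed it linearly in $\PP^{N-1}$ by $Q\mapsto[Q(a_1):\cdots:Q(a_N)]$. By definition, $X=X_n(t)$ is its inverse image under $[y_i]\mapsto[y_i^d]$. Thus there is a finite morphism
\[
\pi\colon X\longrightarrow\PP^n .
\]
If we expand $\prod_{j=0}^n(E-t^j)=\sum_{j=0}^{n+1}b_j(t)\,E^j$, then the equations of $X$ are
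\begin{equation}\label{eq:X}
\sum_{j=0}^{n+1}b_j(t)\,y_{i+j}^d=0\qquad(i=1,\dots,N-n-1),
\end{equation}
with coefficients in $\mathbb{Z}[t]$.

\begin{Lemma}\label{lem:smooth}
$X$ is a smooth simply connected complete intersection of dimension $n$, with ample canonical bundle.
\end{Lemma}

\begin{proof}
At a point $y\in X$, at most $n$ coordinates vanish. If the differentials of~\eqref{eq:X} were dependent at $y$, there would be a nontrivial linear relation, valid for all $Q$, among the values $Q(a_i)$ with $y_i=0$. Lagrange interpolation excludes this. Simple connectedness follows from the Grothendieck--Lefschetz theorem~\cite[Exp.~XII]{SGA2}. Finally, $K_X=\OO_X\big(d(N-n-1)-N\big)$.
\end{proof}

\subsection{The explicit statement}
We say that $t$ is {\sl free} if $p=0$, or if $p>0$ and $t$ is transcendental over $\FF_p$. Set
\[
N_0(n):=8\,n^4(n^2+1).
\]

\begin{Theorem}\label{thm:explicit}
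{\bf (i)} If $t$ is free and $N\geqslant N_0(n)$, then $X_n(t)$ is hyperbolic, and every curve with a nonconstant morphism to $X_n(t)$ has genus $>N/(16n)$.

{\bf (ii)} If $t^q=t^{\pm1}$ for a power $q$ of $p$ with $q\equiv-1\pmod d$, then $X_n(t)$ contains infinitely many rational curves.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, granting Theorem~\ref{thm:explicit}]
Choose $\nu\geqslant 1$ with $d:=p^\nu+1>n$, and take $N\geqslant\max\{N_0(n),16ng\}$. Let $S$ be the complement in $\mathbb{A}^1_{\FF_p}$ of $0$ and of the roots of unity of order $<N$, and define $\mathcal{X}$ by~\eqref{eq:X}. The generic point of $S$ is free. For every odd $j\geqslant 1$ we have $p^{\nu j}\equiv-1\pmod d$, so {\bf (ii)} applies to all points of $S(\FF_{p^{\nu j}})$.
\end{proof}

\section{\bf The geometry of the roots}\label{sec:roots}

\subsection{The root divisor of a curve}
Let $C$ be a smooth projective connected curve of genus $g_C$, and let $f\colon C\to X$ be nonconstant. We view points of $\PP^n$ as effective divisors of degree $n$ on $\PP^1$. Then $\pi\circ f$ defines an effective divisor
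\[
\DD\ \subset\ C\times\PP^1,
\]
finite of degree $n$ over $C$. A component of $\DD$ is {\sl constant} if it has the form $C\times\{z\}$, and {\sl moving} otherwise. Let $\Gamma_1,\dots,\Gamma_s$ be the moving components, let $m_j$ be the multiplicity of $\Gamma_j$, and let $n_j$ be its degree over $C$. Since $\pi\circ f$ is nonconstant,
\[
s\geqslant 1,\qquad \sum_{j=1}^s m_j\,n_j\leqslant n .
\]

Let $I$ be the set of indices $i$ such that $C\times\{a_i\}$ is not a component of $\DD$. Then $|I|\geqslant N-n$. The relation $y_i^d=Q(a_i)$ says that
\begin{equation}\label{eq:div}
\DD\big|_{C\times\{a_i\}}\,=\,d\cdot f^*\{y_i=0\}\qquad(i\in I).
\end{equation}

\subsection{The reduced degree}
Let $x_j$ be the coordinate of $\PP^1$, seen as a nonconstant function on the normalization $\widetilde\Gamma_j$. It can be written uniquely as
\[
x_j=\xi_j^{\,q_j},
\]
where $q_j$ is a power of $p$ and $\xi_j\colon\widetilde\Gamma_j\to\PP^1$ is separable.

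\begin{Definition}
Put $h_j:=\deg\xi_j$. The {\sl reduced degree} of $f$ is $h(f):=\max_j h_j\geqslant 1$.
\end{Definition}

Let $\Gamma_j'\subset C\times\PP^1$ be the image of $\widetilde\Gamma_j$ when $\xi_j$ is used in place of $x_j$. Raising the second coordinate to the power $q_j$ gives a bijective birational morphism $\Gamma_j'\to\Gamma_j$. Hence $\Gamma'_j$ has degree $n_j$ over $C$ and degree $h_j$ over $\PP^1$.

For $z\in\PP^1$, let $H_z\subset\PP^n$ be the hyperplane of divisors containing $z$. Each $\Gamma_j$ has at most $h_j$ points over $z$. So if $\pi f(C)\not\subset H_z$, then, counting without multiplicities,
\begin{equation}\label{eq:count}
\#\,(\pi f)^{-1}(H_z)\ \leqslant\ n\,h(f).
\end{equation}

\subsection{Frobenius curves}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,{\bf (ii)}]
For a parameter $x$, put
\[
Q_x(T):=
\begin{cases}
(T-x)\,(T-x^q)&\text{if } t^q=t,\\
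(T-x)\,(1-x^q\,T)&\text{if } t^q=t^{-1}.
\end{cases}
\]
Then $Q_x(a_i)=\lambda_i\,(a_i-x)^{q+1}$, with $\lambda_i=1$ in the first case and $\lambda_i=a_i$ in the second. Therefore
\[
y_i=\lambda_i^{1/d}\,(a_i-x)^{(q+1)/d}
\]
parametrizes a rational curve in $X$. We may replace $q$ by any of its odd powers. The moving roots of $Q_x$ are $x$ and $x^{\pm q}$, so different powers give different curves.
\end{proof}

\section{\bf A genus inequality and the plan of its proof}

\subsection{The inequality}

\begin{Theorem}[\bf Genus Inequality]\label{thm:genus}
If $t$ is free and $N\geqslant N_0(n)$, every nonconstant morphism $f\colon C\to X$ satisfies
\[
2g_C-2\ \geqslant\ \frac{N}{8n}\,h(f).
\]
\end{Theorem}

Call a point $(c,a_i)$, with $i\in I$, a {\sl collision} of $\Gamma_j$ if it lies both on $\Gamma_j$ and on another moving component. The theorem results from two opposite estimates, proved in Sections~\ref{sec:simple} and~\ref{sec:collisions}. The first does not require $t$ to be free or $N$ to be large.

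\begin{Lemma}[\bf Many collisions]\label{lem:many}
The number of collisions of $\Gamma_j$ is at least
\[
(N-n)\,h_j-4n\,(h_j+g_C-1).
\]
\end{Lemma}

\begin{Lemma}[\bf Few collisions]\label{lem:few}
If $t$ is free and $N\geqslant N_0(n)$, the number of collisions of $\Gamma_j$ is at most $N\,h(f)/2$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Apply both lemmas to a component with $h_j=h(f)$. This gives
\[
\Big(\frac N2-5n\Big)\,h(f)\ \leqslant\ 2n\,(2g_C-2).
\]
As $N\geqslant 20n$, the left side is at least $N\,h(f)/4$.
\end{proof}

\begin{Remark}
The ordinary degree is $\deg f^*\OO_X(1)=\frac1d\sum_j m_j\,q_j\,h_j$. For $p=0$, Theorem~\ref{thm:genus} therefore gives algebraic hyperbolicity in Demailly's sense. For $p>0$ it puts no bound on the $q_j$, and we claim nothing about the openness of Demailly's condition formulated with the ordinary degree.
\end{Remark}

\subsection{Abelian varieties}

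\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,{\bf (i)}]
The bound on the genus follows from $h(f)\geqslant 1$.

Suppose that $\varphi\colon A\to X$ is a nonconstant morphism from an abelian variety. Choose $z$ with $\pi\varphi(A)\not\subset H_z$. Then $(\pi\varphi)^{-1}(H_z)$ is the support of a nonzero divisor. Let $D$ be one of its components and $w_0$ a smooth point of $D$. By Bertini's theorem, there is a smooth connected curve $C\subset A$ through the origin, cut out by very ample divisors, whose tangent line at the origin is transverse to $T_{w_0}D$. Here tangent spaces are identified by translation, and $C=A$ if $\dim A=1$. Note that $C\cdot D\geqslant 1$.

Let $m\geqslant 1$ be invertible in $k$. The morphism
\[
C\times D\longrightarrow A,\qquad (c,w)\longmapsto w-mc,
\]
is \'etale at $(0,w_0)$, so its fibre over a general point $b$ is finite and reduced. This fibre is the pullback of $D$ under $c\mapsto mc+b$, which has degree $m^2(C\cdot D)$. Hence the morphism $f_m(c):=\varphi(mc+b)$ satisfies $\pi f_m(C)\not\subset H_z$, and $\pi f_m$ sends at least $m^2$ distinct points into $H_z$. By~\eqref{eq:count}, $h(f_m)\geqslant m^2/n$. Since $C$ is fixed, this contradicts Theorem~\ref{thm:genus} for large $m$.
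\end{proof}

\section{\bf Simple roots must collide}\label{sec:simple}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
For $P\in\widetilde\Gamma_j$, let $e_P$ be the ramification index of $\xi_j$ at $P$. Call $P$ {\sl simple} if $e_P=1$ and no other point of $\widetilde\Gamma_j$ has the same image in $\Gamma_j'$.

\smallskip
{\em Step 1: few points are not simple.}
Let $g_j$ be the genus of $\widetilde\Gamma_j$, and let $\epsilon_j:=p_a(\Gamma_j')-g_j$. The adjunction formula on $C\times\PP^1$ and the Hurwitz formula for the separable map $\xi_j$ read
\[
\begin{aligned}
2g_j-2+2\epsilon_j&=2n_jh_j+n_j(2g_C-2)-2h_j,\\
2g_j-2&\geqslant-2h_j+\sum_P(e_P-1).
\end{aligned}
\]
Subtracting, we get
\[
\sum_P(e_P-1)+2\epsilon_j\ \leqslant\ 2n_j\,(h_j+g_C-1).
\]
If $e_P\geqslant 2$, then $e_P\leqslant 2(e_P-1)$. A point of $\Gamma_j'$ with $b\geqslant 2$ branches contributes at least $b-1\geqslant b/2$ to $\epsilon_j$. Since $h_j+g_C-1\geqslant 0$, it follows that
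\[
\sum_{P\text{ not simple}}e_P\ \leqslant\ 2\sum_P(e_P-1)+2\epsilon_j\ \leqslant\ 4n\,(h_j+g_C-1).
\]
For each $i$, the sum of the $e_P$ over the points with $x_j(P)=a_i$ is $h_j$. Therefore at least $(N-n)h_j-4n(h_j+g_C-1)$ simple points lie over the nodes $a_i$ with $i\in I$. Their images in $\Gamma_j$ are distinct.

\smallskip
{\em Step 2: each of these images is a collision.}
Let $(c,a_i)$ be such an image. There, the local intersection number of $m_j\Gamma_j$ with $C\times\{a_i\}$ is $m_jq_j$. This is not divisible by $d$, because $1\leqslant m_j\leqslant n<d$ and $q_j$ is prime to $d$. By~\eqref{eq:div}, another component of $\DD$ passes through $(c,a_i)$. It is moving, since $i\in I$.
\end{proof}

\section{\bf Bounding the number of collisions}\label{sec:collisions}

In this section $t$ is free, and we put
\[
r:=2n^2,\qquad B:=(r+1)^2-1=r(r+2),
\]
so that the hypothesis $N\geqslant N_0(n)$ reads $N\geqslant rB$.

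\subsection{Curves through two Frobenius twists of the nodes}
The essential point is that the next bound does not depend on $q'$ and $q''$.

\begin{Proposition}\label{prop:core}
Let $q',q''$ be powers of $p$. Let $\xi,\eta$ be nonconstant rational functions on a smooth projective connected curve $W$, with $\xi^{q'}\neq\eta^{q''}$. If $N\geqslant rB$, then the number of points $P\in W$ such that
\[
\xi(P)^{q'}=\eta(P)^{q''}\in\{a_1,\dots,a_N\}
\]
is at most $\frac Nr\,(\deg\xi+\deg\eta)$.
\end{Proposition}

\begin{proof}
By symmetry we may assume that $q:=q'/q''\geqslant 1$. Put $\tau:=t^{1/q'}$ and $w:=\deg\xi+\deg\eta$. We must count the points which $(\xi,\eta)$ sends into
\[
\Pi:=\big\{(\tau^i,\tau^{qi})\ :\ 1\leqslant i\leqslant N\big\}.
\]
Let $\mathcal{P}$ be the space of polynomials $G(U,V)$ of degree $\leqslant r$ in each variable. It has dimension $B+1$.

\smallskip
{\em Case 1: $G(\xi,\eta)\neq0$ for every nonzero $G\in\mathcal{P}$.}
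Split $\Pi$ into $\lceil N/B\rceil$ subsets of at most $B$ points. On each subset some nonzero $G\in\mathcal{P}$ vanishes. The nonzero function $G(\xi,\eta)$ has at most $rw$ poles, hence at most $rw$ zeros. Our count is thus at most
\[
\Big\lceil\frac NB\Big\rceil\,r\,w\ \leqslant\ \Big(\frac N{r+2}+r\Big)\,w\ \leqslant\ \frac Nr\,w,
\]
the last inequality being equivalent to $2N\geqslant rB$.

\smallskip
{\em Case 2: $G(\xi,\eta)=0$ for some nonzero $G\in\mathcal{P}$.}
We may take $G$ irreducible. The polynomial
\[
G_0(U):=G(U,U^q)
\]
is nonzero. Otherwise $G$ would be proportional to $V-U^q$, so that $\eta=\xi^q$ and $\eta^{q''}=\xi^{q'}$.

We claim that at most $B$ of the elements $\tau^i$ are roots of $G_0$. If $q=1$, this holds because $\deg G_0\leqslant 2r$. If $q>1$, then $p>0$ and $\tau$ is transcendental over $\FF_p$. Extend the $\tau$-adic valuation of $\FF_p(\tau)$ to $k$. The $\tau^i$ have pairwise distinct valuations. On the other hand, $G_0$ has at most $B+1$ monomials. Its Newton polygon thus has at most $B$ sides, and its nonzero roots have at most $B$ distinct valuations. This proves the claim.

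So $(\xi,\eta)$ meets at most $B$ points of $\Pi$, each of them at most $\deg\xi$ times. Our count is at most $Bw\leqslant Nw/r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:few}}
Write $h=h(f)$. For $l\neq j$, consider
\[
\Theta_l:=\Gamma_j'\times_C\Gamma_l'\ \subset\ C\times\PP^1\times\PP^1 .
\]
It is an intersection of two divisors and it is finite over $C$. Hence it has pure dimension one, and each of its components dominates both $\Gamma_j'$ and $\Gamma_l'$. As a cycle, $\Theta_l$ has degrees $n_lh_j$ and $n_jh_l$ over the two factors $\PP^1$. Let $W$ range over the normalizations of the components of all the $\Theta_l$, and let $\xi,\eta$ be the two coordinate functions on $W$. Then
\begin{equation}\label{eq:sumdeg}
\sum_W(\deg\xi+\deg\eta)\ \leqslant\ h\sum_{l\neq j}(n_l+n_j)\ \leqslant\ n^2h .
\end{equation}

On each $W$, the functions $\xi$ and $\eta$ are nonconstant. Moreover $\xi^{q_j}\neq\eta^{q_l}$, because $\Gamma_j\neq\Gamma_l$. A collision $(c,a_i)\in\Gamma_j\cap\Gamma_l$ gives the point $\big(c,a_i^{1/q_j},a_i^{1/q_l}\big)$ of $\Theta_l$, and hence a point of some $W$ of the kind counted in Proposition~\ref{prop:core}. Distinct collisions give distinct points. By~\eqref{eq:sumdeg}, the number of collisions of $\Gamma_j$ is at most
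\[
\frac Nr\,n^2h=\frac{Nh}2 .
\]
This proves Lemma~\ref{lem:few}, and with it Theorems~\ref{thm:genus}, \ref{thm:explicit} and~\ref{thm:main}. \qed

\section{\bf From complete intersections to hypersurfaces}\label{sec:hyp}

\subsection{Nested Fermat equations}
Iterated binary forms were used by Shirosaki~\cite{Shirosaki} to construct hyperbolic hypersurfaces. The dimension count in Step~2 below is of the kind used by Shiffman and Zaidenberg~\cite{SZ} for Fermat--Waring hypersurfaces. We need a version with a prescribed subvariety, valid in every characteristic.

\begin{Proposition}\label{prop:nested}
Let $Z\subsetneq\PP^M$ be a closed subscheme, possibly empty, and let $a\geqslant 1$ be such that $\mathcal{I}_Z(a-1)$ is globally generated. Let $e\geqslant 3$ be invertible in $k$, with $(e-1)(e-2)/2>g$. Then there is a hypersurface $Y\supset Z$ of degree $a\,e^{6M+2}$ such that every curve of genus $\leqslant g$ in $Y$ lies in $Z$.
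\end{Proposition}

\begin{proof}
Put $m:=6M+3$. Take general forms $f_1,\dots,f_m\in H^0(\mathcal{I}_Z(a))$, and define
\[
F_1:=f_1,\qquad F_{j+1}:=F_j^{\,e}+f_{j+1}^{\,e^j}\qquad(j=1,\dots,m-1).
\]
Then $F_j$ has degree $ae^{j-1}$ and vanishes on $Z$. Let $C\subset\{F_m=0\}$ be a curve of genus $\leqslant g$. After dividing by powers of a linear form, we view all the $f_j$ and $F_j$ as elements of $k(C)$. Two elements are called {\sl dependent} if they are linearly dependent over $k$.

\smallskip
{\em Step 1: for $1<j<m$, the function $f_j$ is dependent with $f_{j-1}$ or with $f_{j+1}$.}

We first show, by descending induction, that $F_j$ is an $e^{j-1}$-th power in $k(C)$. This is clear for $F_m=0$. Suppose that $F_{j+1}=u^{e^j}$. Then
\[
F_j^{\,e}+\big(f_{j+1}^{\,e^{j-1}}\big)^e=\big(u^{e^{j-1}}\big)^e .
\]
The Fermat curve of degree $e$ has genus $>g$. By~{\bf (A)}, the three functions $F_j$, $f_{j+1}^{e^{j-1}}$, $u^{e^{j-1}}$ therefore span a $k$-space of dimension at most one. If $F_j\neq0$, one of the other two is nonzero, and $F_j$ is a constant multiple of it. This completes the induction.

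The same argument shows that $F_j$ is dependent with $f_{j+1}^{e^{j-1}}$, and that $F_{j+1}$ is dependent with $f_{j+1}^{e^j}$. Recall also that $F_1=f_1$. Thus, for $1\leqslant j<m$, the function $F_j$ is dependent with both $f_j^{e^{j-1}}$ and $f_{j+1}^{e^{j-1}}$. Consequently
\[
F_j\neq0\quad\Longrightarrow\quad f_j\text{ and }f_{j+1}\text{ are dependent}.
\]
This proves the assertion unless $F_{j-1}=F_j=0$. In that case $f_j=0$, and the assertion holds too.

\smallskip
{\em Step 2: the curve $C$ lies in $Z$.}

Split $\{1,\dots,m\}$ into $2M+1$ consecutive triples. By Step~1, each triple contains a pair $\{j,j+1\}$ such that
\begin{equation}\label{eq:det}
f_j(P)\,f_{j+1}(P')-f_j(P')\,f_{j+1}(P)=0\qquad\text{for all }P,P'\in C .
\end{equation}
Fix one of the finitely many choices of these $2M+1$ disjoint pairs. For distinct points $P,P'\notin Z$, evaluation $H^0(\mathcal{I}_Z(a))\to k^2$ is surjective. So the equations~\eqref{eq:det} at $(P,P')$ cut out a subset of codimension $2M+1$ in the space of all $(f_1,\dots,f_m)$. The pair $(P,P')$ moves in dimension $2M$. Hence, for general $f_1,\dots,f_m$, no two distinct points outside $Z$ satisfy all these equations, and $C\subset Z$.

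Finally, $F_m$ is not the zero form, since some line of $\PP^M$ is not contained in $Z$. We take $Y:=\{F_m=0\}$.
\end{proof}

\subsection{Projecting the surfaces}
Until the end of this section, $p>0$, $k=\overline{\FF_p(t)}$, and
\[
d=p^\nu+1>4,\qquad N\geqslant\max\{N_0(4),\,64g\}.
\]
By Theorem~\ref{thm:explicit}, no curve of genus $\leqslant g$ has a nonconstant morphism to the fourfold $X_4(t)$. This will control the double curve of a projection of the surface $X_2(t)$.

\begin{Lemma}\label{lem:proj}
Let $M\geqslant 3$. Then $M+1$ general quadrics define a finite morphism $\psi\colon X_2(t)\to\PP^M$ whose image contains no curve of genus $\leqslant g$. If $M\geqslant 5$, it is a closed embedding.
\end{Lemma}

\begin{proof}
Finiteness and the last assertion are standard facts on general projections of a smooth surface. Three distinct points impose independent conditions on quadrics, and $3\times(M+1)$ matrices of rank $\leqslant 1$ have codimension $2M\geqslant 6$. As triples of points of $X_2(t)$ move in dimension $6$, only finitely many fibres of $\psi$ have more than two points.

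Suppose that the image contains a curve $D$ of genus $\leqslant g$, and let $C\subset X_2(t)$ be a curve above it. The extension $k(C)/k(D)$ has separable degree $\leqslant 2$. If $q$ is its inseparable degree, then $K:=k(D)^{1/q}$ is a subfield of $k(C)$ of index $\leqslant 2$, and it has the same genus as $k(D)$.

On $C$ we have $y_i^d=Q(a_i)$ with $y_i\in k(C)$ and $0\neq Q\in k(C)[T]$ of degree $\leqslant 2$. Taking norms down to $K$ gives
\[
\mathrm{Nm}(y_i)^d=\mathrm{Nm}(Q)(a_i),\qquad \deg\mathrm{Nm}(Q)\leqslant 4 .
\]
This is a $K$-point of $X_4(t)$. It is nonconstant, because $Q$ has a nonconstant root, which is also a root of $\mathrm{Nm}(Q)$. We have reached a contradiction.
\end{proof}

\subsection{All large degrees}
To reach every large degree, we specialize to a product of equations of two coprime degrees. This is Xie's `product coup'~\cite{Xie}.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
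Since $\overline{\FF}_p$ is infinite, we may choose the quadrics of Lemma~\ref{lem:proj} with coefficients in $\overline{\FF}_p$. Over a dense open set $S\subset\mathbb{A}^1_{\overline{\FF}_p}$, they define finite morphisms $\psi_s\colon X_2(s)\to\PP^M$. Let $Z\subset\PP^M_k$ be the image of the geometric generic fibre, and fix $a$ such that $\mathcal{I}_Z(a-1)$ is globally generated.

Choose coprime integers $e_1,e_2$, both admissible as $e$ in Proposition~\ref{prop:nested}, and put $\delta_i:=e_i^{6M+2}$. Applied to $Z$, the proposition gives a form $F$ of degree $a\delta_1$ vanishing on $Z$. Applied to the empty set, it gives forms $G_1,G_2$ of degrees $\delta_1,\delta_2$. None of these three hypersurfaces contains a curve of genus $\leqslant g$. Every integer $\delta\geqslant a\delta_1+\delta_1\delta_2$ can be written as $a\delta_1+\alpha\delta_1+\beta\delta_2$ with $\alpha,\beta\geqslant 0$. The hypersurface
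\[
Y_0:=\big\{F\,G_1^{\alpha}\,G_2^{\beta}=0\big\}
\]
has degree $\delta$, contains $Z$, and contains no curve of genus $\leqslant g$.

The forms of degree $\delta$ vanishing on $Z$ are the geometric generic fibre of a subbundle of $H^0(\OO_{\PP^M}(\delta))\otimes\OO_S$. Let $\mathcal{B}\to S$ be the bundle of lines in it. This is an irreducible variety, with a morphism
\[
\beta_\delta\colon\mathcal{B}\longrightarrow|\OO_{\PP^M}(\delta)| ,
\]
and every hypersurface in the fibre $\mathcal{B}_s$ contains $\psi_s(X_2(s))$.

The generic point of $\mathcal{B}$ specializes to the point defined by $Y_0$. By~{\bf (B)} and~{\bf (C)}, it does not belong to $\beta_\delta^{-1}(R_g)$. However, by Theorem~\ref{thm:explicit}\,{\bf (ii)}, the surface $X_2(s)$ contains a rational curve for infinitely many $s$. For these $s$ we have $\mathcal{B}_s\subset\beta_\delta^{-1}(R_g)$. Thus $\beta_\delta^{-1}(R_g)$ is dense and omits the generic point. It is not constructible, and so neither is $R_g$.

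Suppose lastly that $M\geqslant 5$, so that $Z$ is a smooth surface. A general hypersurface of degree $\delta$ through $Z$ is smooth outside $Z$ by Bertini's theorem, since $|\mathcal{I}_Z(\delta)|$ embeds $\PP^M\setminus Z$. It is smooth along $Z$ because $(\mathcal{I}_Z/\mathcal{I}_Z^2)(\delta)$ has rank $M-2>2$ and is generated by $H^0(\mathcal{I}_Z(\delta))$. The smooth hypersurfaces therefore form a dense open subset of $\mathcal{B}$, and the preceding argument applies to this subset.
\end{proof}

\section{\bf The exact locus for surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
The condition is sufficient by Theorem~\ref{thm:explicit}\,{\bf (ii)}. Conversely, let $f\colon C\to X_2(t)$ be nonconstant, with $g_C\leqslant 1$. By Lemma~\ref{lem:many}, a moving component $\Gamma_j$ has at least $(N-10)h_j>0$ collisions. So there are two moving components, and $\DD$ is the sum of the graphs of two functions $\xi_1^{q_1},\xi_2^{q_2}\in k(C)$. We may assume that $q:=q_1/q_2\geqslant 1$. Put
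\[
\tau:=t^{1/q_1},\qquad w:=h_1+h_2 .
\]

{\em Step 1: the congruence.}
For $c\in C$ and $1\leqslant i\leqslant N$, let $e\geqslant 0$ and $e'\geqslant 0$ be the multiplicities with which $\xi_1$ takes the value $\tau^i$ and $\xi_2$ takes the value $\tau^{qi}$ at $c$. By~\eqref{eq:div},
\begin{equation}\label{eq:cong}
q_1e+q_2e'\equiv0\pmod d .
\end{equation}
Summing over all pairs $(c,i)$ and using the Hurwitz formula, we have
\[
\sum(e+e')=Nw,\qquad \sum\big((e-1)^++(e'-1)^+\big)\leqslant 2w .
\]
By~\eqref{eq:cong}, $(e,e')$ is neither $(1,0)$ nor $(0,1)$. Hence $(e-1)^++(e'-1)^+\geqslant(e+e')/3$, unless $(e,e')=(1,1)$. Let $\mu_i$ be the number of points $c$ for which $(e,e')=(1,1)$ at $(c,i)$. We obtain
\begin{equation}\label{eq:mu}
\sum_{i=1}^N\mu_i\ \geqslant\ \frac{(N-6)\,w}2,\qquad \mu_i\leqslant\min\{h_1,h_2\}\leqslant\frac w2 .
\end{equation}
In particular the value $(1,1)$ occurs, and~\eqref{eq:cong} gives $q\equiv-1\pmod d$. As $d\geqslant 3$, this forces $q>1$ and $p>0$.

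\smallskip
{\em Step 2: a M\"obius relation.}
By~\eqref{eq:mu}, the three largest $\mu_i$ have sum at least $3(N-6)w/(2N)>w$. Take a nonzero polynomial $G$, of degree $\leqslant 1$ in each variable, which vanishes at the three corresponding points $(\tau^i,\tau^{qi})$. The function $G(\xi_1,\xi_2)$ has at most $w$ poles and more than $w$ zeros, so it vanishes identically. Since $\xi_1$ and $\xi_2$ are nonconstant, $\xi_2=\gamma(\xi_1)$ for some $\gamma\in\mathrm{PGL}_2(k)$.

\smallskip
{\em Step 3: the cross-ratio.}
We have $\gamma(\tau^i)=\tau^{qi}$ whenever $\mu_i>0$. By~\eqref{eq:mu}, this holds for all but at most six indices. As $N\geqslant 28$, it holds for four consecutive ones. The cross-ratio of $\tau^i,\tau^{i+1},\tau^{i+2},\tau^{i+3}$ is
\[
\frac{(1+\tau)^2}{1+\tau+\tau^2}=\frac{\sigma+2}{\sigma+1},\qquad \sigma:=\tau+\tau^{-1},
\]
and it determines $\sigma$. Since $\gamma$ preserves cross-ratios, $\tau^q+\tau^{-q}=\tau+\tau^{-1}$. Therefore $\tau^q=\tau^{\pm1}$, and so $t^q=t^{\pm1}$.
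\end{proof}

\end{document}
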